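\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ao}{\mathbb A^{\circ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}

\title[GLSMs with many non-birational Calabi--Yau phases]{Gauged linear sigma models with arbitrarily many non-birational Calabi--Yau phases}
\author{Claude}
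\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N$ we construct a gauged linear sigma model with at least $N$ pairwise non-birational Calabi--Yau phases, all of them derived equivalent, $\LL$-equivalent, deformation equivalent and Hodge equivalent. Their dimension grows logarithmically with $N$. In dimension three we give an explicit model with four such phases, whose classes in the Grothendieck ring agree after a single multiplication by $\LL$.
\end{abstract}
\maketitle

\section{Introduction}

Different phases of a gauged linear sigma model (GLSM) are expected to share their derived category, and they need not be birational. The standard illustration is the Pfaffian--Grassmannian pair \cite{BC,HT,ADS}. When such phases also lie in one deformation family, they bear on the Torelli problem. Ottem and Rennemo \cite{OR} and Borisov, C\u ald\u araru and Perry \cite{BCP} disproved the birational Torelli statement for Calabi--Yau threefolds using intersections of two copies of $G(2,5)$. Kapustka and Rampazzo \cite{KR} then found a GLSM with two non-birational phases $X$ and $Y$, both obtained directly as GIT quotients of the critical locus. These threefolds are derived equivalent, deformation equivalent and Hodge equivalent, and $([X]-[Y])\LL^2=0$, where $\LL$ is the class of the affine line.

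The construction of \cite{KR} has since been placed among Kanemitsu's roofs of projective bundles \cite{Kan,KR2} and reinterpreted through window categories \cite{DHKR}. Torelli counterexamples of higher dimension are due to Manivel \cite{Man} and Rampazzo \cite{R2}. Rampazzo also proved a relative form of the derived equivalence, and gave a model with two eight-dimensional phases \cite{R1}. Another source of examples is the duality between a genus one curve of degree five and its Jacobian of degree two. It gives $\LL$-equivalences, by Shinder and Zhang \cite{SZ} and Lin and Shinder \cite{LS}, and it relates the two geometric phases of the models of Knapp, Scheidegger and Schimannek \cite{KSS}. All these constructions produce pairs. To our knowledge, no GLSM in the literature has more than two phases with all the properties established in \cite{KR}.

In this paper we show that the number of such phases is unbounded, and that it exceeds two already for threefolds. We work over $\CC$. A \emph{Calabi--Yau $n$-fold} is a smooth, projective, simply connected variety with trivial canonical bundle and $h^i(\OO)=0$ for $0<i<n$. Two of them are \emph{Hodge equivalent} if there is a Hodge isometry between their lattices $H^n(-,\ZZ)/\text{torsion}$. Our main result, Theorem \ref{main}, provides the following.
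\begin{itemize}
\item[(A)] For all $k\ge2$ and $n\ge 6k+1$, a GLSM with $2^k$ phases $Y_\eps$ which are Calabi--Yau $n$-folds and satisfy
\[([Y_\eps]-[Y_{\eps'}])\,\LL^2=0.\]
\item[(B)] An explicit GLSM with four phases $X_1,\dots,X_4$ which are Calabi--Yau threefolds with $h^{1,1}=h^{2,1}=3$ and satisfy
\[([X_i]-[X_j])\,\LL=0.\]
\end{itemize}
\emph{In both cases the phases are pairwise non-birational, and any two of them are derived equivalent, deformation equivalent and Hodge equivalent.} The exponent of $\LL$ in (B) is the smallest possible. Unlike the threefolds of \cite{KR}, our examples have Picard number greater than one. We do not decide whether the number of such phases is bounded in a fixed dimension.

Both constructions use the following relative version of the diagram of \cite{KR}, as in \cite{R1}.
\begin{equation}\label{diagram}
\begin{tikzcd}[column sep=small]
 & & M\arrow[hook]{d}\arrow[bend right=20]{ldd}\arrow[bend left=20]{rdd} & & \\
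 & & B\times F\arrow{ld}{q_+}\arrow{rd}[swap]{q_-} & & \\
X_+\arrow[hook]{r} & B\times G_+ & & B\times G_- & X_-\arrow[hook']{l}
\end{tikzcd}
\end{equation}
Its ingredients are these.
\begin{itemize}
\item $F$ is one of two flag varieties, and $q_\pm:F\to G_\pm$ are $\PP^{r-1}$-bundles. In the \emph{Grassmannian case}, $F=F(2,3,V_5)$, $G_+=G(2,V_5)$, $G_-=G(3,V_5)$ and $r=3$. In the \emph{symplectic case}, $F$ parametrizes isotropic flags in a four-dimensional symplectic space $V_4$, $G_+$ is the quadric threefold of Lagrangian planes, $G_-=\PP(V_4)$ and $r=2$.
\item $h_\pm$ are the hyperplane classes and $\OO(i,j)=\OO(ih_++jh_-)$. The bundles $\mathcal E_\pm=q_{\pm*}\OO(1,1)$ have rank $r$ and determinant $\omega_{G_\pm}^{-1}$. A section $s$ of $\OO(1,1)$ induces sections of $\mathcal E_\pm$, with zero schemes $Z_\pm(s)\subset G_\pm$.
\item $B$ is a smooth base with a line bundle $\mathcal L$, and $M$ is the zero locus of a section of $\mathcal L\boxtimes\OO(1,1)$. The induced sections of $\mathcal L\boxtimes\mathcal E_\pm$ vanish on $X_\pm$.
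\end{itemize}
We take fibre products of several such families over one base and dualize the factors one at a time. For (A) the main difficulty is to control the whole integral middle cohomology. For (B) it is to make room for two factors in dimension three. We do so with a fibre product over the stack $\PP(5,5)$, in the spirit of Schoen \cite{Sch}.

The varieties are defined in Section \ref{families} and distinguished birationally in Section \ref{nonbir}. Sections \ref{Leq}, \ref{derived} and \ref{hodge} treat $\LL$-equivalence, derived equivalence and Hodge equivalence. The two models are built in Section \ref{glsm}.

\section{The description of the families}\label{families}

We shall twice use a lemma of Nori \cite[Lemma 1.5]{Nor}. Let $f:P\to P'$ be a dominant morphism of smooth connected varieties with connected general fibre $P_0$. Suppose that, outside a subset of codimension two of $P'$, every fibre has a point where $f$ is smooth. Then $\pi_1(P_0)\to\pi_1(P)\to\pi_1(P')\to1$ is exact.

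\subsection{The Grassmannian case}
Here both pairs $(G_\pm,\mathcal E_\pm)$ are isomorphic to $(G(2,5),\mathcal Q^\vee(2))$. For general $s$, the threefolds $Z_\pm(s)$ are deformations of intersections of two Grassmannians, hence simply connected \cite{OR}.

Fix $k\geq2$ and $n\geq6k+1$. Put $m=n-3k\geq7$ and $d=m+2-3k\geq3$. Let $H=\{\varphi=0\}\subset\PP^{m+1}$ be a hypersurface of degree $d$, so that $\omega_H=\OO_H(-3k)$. Choose
\[s_1,\dots,s_k\in H^0(\PP^{m+1},\OO(1))\otimes H^0(F,\OO(1,1)).\]
We take all the coefficients of $\varphi$ and of the $s_i$ algebraically independent over $\QQ$. For $\eps\in\{+,-\}^k$ define
\[Y_\eps=\{(z,x_1,\dots,x_k)\in H\times G_{\eps_1}\times\dots\times G_{\eps_k}\ :\ x_i\in Z_{\eps_i}(s_i(z))\text{ for all }i\}.\]
Let $f:Y_\eps\to H$ be the projection, and let $\ell,h_1,\dots,h_k$ be the hyperplane classes of the factors. If $\eps$ and $\eps'$ differ in one place, then $Y_\eps$ and $Y_{\eps'}$ are the varieties $X_\pm$ of \eqref{diagram}, where $B$ is the fibre product over $H$ of the other $k-1$ families.

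\begin{prop}\label{YCY}
The $Y_\eps$ are deformation equivalent Calabi--Yau $n$-folds, and $\ell,h_1,\dots,h_k$ is a basis of $\Pic Y_\eps$. Each base $B$ as above is smooth and connected, with $H^0(B,\OO(\ell))=H^0(\PP^{m+1},\OO(1))$.
\end{prop}
\begin{proof}
Each $Y_\eps$ is the zero locus of a general section of the same globally generated bundle on $H\times G(2,5)^k$. So these varieties are smooth of dimension $n$ and deformation equivalent. The partial fibre products are smooth for the same reason. Adjunction gives $\omega_{Y_\eps}=\OO$.

By Bott's theorem $\mathcal Q(-2)$ and its second exterior power are acyclic, and the third exterior power is $\omega_{G(2,5)}$. The Koszul complex therefore shows that the only nonzero direct images of $\OO_{Y_\eps}$ are
\[R^{3j}f_*\OO=\OO_H(-3j)^{\oplus\binom kj},\qquad 0\le j\le k.\]
Hence $Y_\eps$ is connected and $h^i(\OO)=0$ for $0<i<n$. The same computation shows that $\OO_B$ has direct image $\OO_H$, which gives the claims on $B$.

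For the Picard group we use Sommese's Lefschetz theorem \cite[Proposition 1.16]{Som}. Let $Z$ be a transversal zero locus of a globally generated bundle $\mathcal E$ on a projective manifold $P$, and suppose that the morphism defined by $\OO_{\PP(\mathcal E)}(1)$ has fibres of dimension at most $\kappa$. Then $H^i(P,\ZZ)\cong H^i(Z,\ZZ)$ for $i<\dim Z-\kappa$. Add the factors one by one. At the $j$-th step $\dim Z=m+3j$ and we may take $\kappa=6(j-1)$, so $\dim Z-\kappa\geq7$. This computes $H^2(Y_\eps,\ZZ)=\Pic Y_\eps$.

Finally, let $\Sigma$ be the set of sections $s$ for which $Z_\pm(s)$ has no transversal point. The scheme $Z_\pm(s)$ always has dimension at least three, and its non-transversal points are the images of the singular points of $\{s=0\}\subset F$. So $\Sigma$ lies in the cone over the dual variety of $F$, which is irreducible. If this cone is a hypersurface, its general point gives a hyperplane section with a single singular point, and is not in $\Sigma$. Thus $\Sigma$ has codimension at least two, and by generality so does $s_i^{-1}(\Sigma)\subset H$. Nori's lemma applied to $f$ gives $\pi_1(Y_\eps)=1$.
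\end{proof}

\subsection{The symplectic case}
Let $v_1,\dots,v_4$ be coordinates on $V_4$ and $x_{ij}$ the Pl\"ucker coordinates. The symplectic form is $\Omega(x)=x_{14}+x_{23}$. For $z=(a,b)\in\CC^2$ consider the section
\begin{equation}\label{sz}
s_z(v,x)=a\,v_1x_{13}-b\,v_2x_{12}+v_3x_{34}-v_4x_{24}
\end{equation}
and the subscheme $C_z\subset\PP^4$ defined by
\begin{align}
y_3^2+y_2y_4-y_1y_5&=0,\label{e1}\\
by_1^2+y_3y_4-y_2y_5&=0,\label{e2}\\
y_4^2+y_3y_5+ay_1y_2&=0,\label{e3}\\
ay_2^2+by_1y_3+y_4y_5&=0,\label{e4}\\
y_5^2+ay_2y_3-by_1y_4&=0.\label{e5}
\end{align}
These are forms of the classical $\mu_5$-invariant elliptic quintics; compare \cite{Fis}. The group $T=\CC^*$ acts with weight $5$ on $a$ and $b$, and with weight $i$ on $v_i$ and $y_i$. All the expressions above are homogeneous for this action. Put $\iota(a,b)=(-b,a)$.

\begin{lemm}\label{selfdual}
There are isomorphisms $Z_+(s_z)\cong C_z$ and $Z_-(s_z)\cong C_{\iota z}$ of $T$-equivariant families over $\CC^2$.
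\end{lemm}
\begin{proof}
Use $y=(x_{12},x_{13},x_{14},x_{24},x_{34})$ as coordinates on $\{\Omega=0\}$. Then $G_+$ is the quadric \eqref{e1}. The plane $x$ is spanned by the rows of the skew matrix $(x_{ij})$. Evaluating $s_z(-,x)$ on the four rows gives \eqref{e2}--\eqref{e5}, up to sign. This proves the first claim.

A point $[v]$ lies in $Z_-(s_z)$ when the linear form $s_z(v,v\wedge-)$ is a multiple of $\Omega(v\wedge-)$. The multiplier is unique. Write
\begin{equation}\label{Qj}
s_z(v,v\wedge\beta)+p\,\Omega(v\wedge\beta)=\sum_{j=1}^4Q_j(v,p)\beta_j .
\end{equation}
Then $Z_-(s_z)$ is isomorphic to the subscheme of $\{[v:p]\in\PP^4: v\neq0\}$ cut out by
\begin{align*}
Q_1&=bv_2^2-av_1v_3-pv_4, & Q_2&=v_4^2-bv_1v_2-pv_3,\\
Q_3&=av_1^2-v_3v_4+pv_2, & Q_4&=v_3^2-v_2v_4+pv_1.
\end{align*}
These equations say that $v$ is in the kernel of the skew form $s_z(v,-)+p\,\Omega$. Its Pfaffian is $Q_0=p^2-bv_2v_3+av_1v_4$, so each $v_iQ_0$ belongs to $(Q_1,\dots,Q_4)$. Since $Q_0$ does not vanish at $[0:1]$, our scheme is $\{Q_0=\dots=Q_4=0\}\subset\PP^4$. The substitution $(v,p)=(y_1,y_2,y_3,-y_4,-y_5)$ turns $Q_4,Q_3,Q_2,-Q_1,Q_0$ into \eqref{e1}--\eqref{e5} with $(a,b)$ replaced by $(-b,a)$.
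\end{proof}

Let $\pi:\mathcal C\to\Ao=\CC^2\setminus\{0\}$ be the family of the curves $C_z$. Put $t=a/b$ and
\[\Delta=\{ab(a^2-11ab-b^2)=0\}\subset\PP^1.\]
This set consists of $0$, $\infty$ and $t_\pm=(11\pm5\sqrt5)/2$, and it is preserved by $\iota$. We also need Tate's normal form
\[D_t:\ \eta^2+(1-t)\xi\eta-t\eta=\xi^3-t\xi^2,\qquad j(D_t)=\frac{(t^4-12t^3+14t^2+12t+1)^3}{t^5(t^2-11t-1)}.\]
The denominator is the discriminant. The function $j(D_t)$ is invariant under $t\mapsto-1/t$, and its set of poles is $\Delta$.

\begin{lemm}\label{curves}
\begin{enumerate}
\item $\mathcal C$ is a smooth simply connected threefold. Every fibre of $\pi$ is a connected curve containing a point where $\pi$ is smooth. The bundle $\omega_\pi$ has a generator of $T$-weight $-5$.
\item The group $\mu_5\subset T$ permutes the components of $C_z$ transitively. It acts freely on $\mathcal C$ outside two $T$-orbits, which lie over $t=0$ and $t=\infty$.
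\item For $t\notin\Delta$ the curve $C_z$ is smooth of genus one, and $C_z/\mu_5\cong D_t$.
\item The Picard group of the generic fibre of $\mathcal C/T\to\PP^1$ has rank one.
\end{enumerate}
\end{lemm}
\begin{proof}
The equations have no solution with $y_1=y_2=0$, so every $C_z$ has the expected dimension one. On $G_+$ we have $\mathcal E_+^\vee=\mathcal U(-1)$, where $\mathcal U$ is the tautological bundle, and this bundle is acyclic. The Koszul complex gives $h^0(\OO_{C_z})=1$.

In the chart $y_1=1$ the plane $x$ is spanned by the first two rows of $(x_{ij})$. So $\mathcal C$ is given by $y_5=y_3^2+y_2y_4$ and
\begin{equation}\label{chart}
b=y_2y_3^2+y_2^2y_4-y_3y_4,\qquad ay_2+y_4^2+y_3^3+y_2y_3y_4=0.
\end{equation}
The last hypersurface is singular only at the origin, where $z=0$. In the chart $y_2=1$ the equations are \eqref{e1}, \eqref{e2} and \eqref{e4}. Near $y_1=0$ they can be solved for $y_4$, $y_5$ and $a$. Hence $\mathcal C$ is smooth, and $\{y_1=0\}$ is a reduced divisor. By adjunction $\omega_\pi$ is trivial. In the first chart its generator is the residue of $dy_2\wedge dy_3\wedge dy_4$ along the two equations \eqref{chart}, which has weight $6-5-6=-5$.

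The divisors $\{y_1=0\}$ and $\{y_2=0\}$ are parametrized by
\begin{equation}\label{boundary}
\begin{aligned}
y&=(0:1:\sigma:-\sigma^2:-\sigma^3), & z&=(-\sigma^5,b),\\
y&=(1:0:-\sigma^2:\sigma^3:\sigma^4), & z&=(a,\sigma^5).
\end{aligned}
\end{equation}
For $\sigma\neq0$ these formulas give local sections of $\pi$. So $\pi$ is smooth at such points, and every fibre contains one.

The complement of the two divisors is $T\times S^\circ$, where $S^\circ$ is the slice $y_1=y_2=1$. With $(y_3,y_4)=(-\xi,-\eta)$, equations \eqref{chart} become
\[a=\xi^3-\eta^2-\xi\eta,\qquad b=\xi^2-\eta-\xi\eta,\]
so $S^\circ=\CC^2\setminus\{0\}$. The fundamental group of $T\times S^\circ$ is generated by a small loop around $\{y_1=0\}$. Therefore $\pi_1(\mathcal C)=1$.

The closure in $\CC^2$ of the fibre of $S^\circ\to\PP^1$ over $t\ne\infty$ is the affine cubic $D_t$. Over $t=\infty$ it is a smooth conic. All these curves are irreducible, which gives the transitivity in (2). The fixed points of $\mu_5$ in $\PP^4$ are the coordinate points. The first lies on $C_z$ exactly when $b=0$, the second exactly when $a=0$, and the others never do. This proves (2), and (3) follows because $D_t$ is smooth for $t\notin\Delta$.

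Since $\Pic S^\circ=0$, the group in (4) is generated by the two rational points $y_1=0$ and $y_2=0$. The invariant function $by_1^5/y_2^5$ shows that their difference is torsion.
\end{proof}

\begin{defn}
A matrix $\gamma\in GL_2(\CC)$ is \emph{admissible} if $\gamma(\Delta)\cap\Delta=\emptyset$. In this case we set
\[\widetilde X(\gamma)=\{(z,y,y'):z\in\Ao,\ y\in C_z,\ y'\in C_{\gamma z}\},\qquad X(\gamma)=\widetilde X(\gamma)/T,\]
and we write $f:X(\gamma)\to\PP^1$ for the map given by $t$.
\end{defn}

Exchanging the two factors gives $X(\gamma)\cong X(\gamma^{-1})$.

\begin{prop}\label{XCY}
The varieties $X(\gamma)$ are deformation equivalent Calabi--Yau threefolds.
\end{prop}
\begin{proof}
Over each $z\in\Ao$ one of the two families is smooth and carries a free action of $\mu_5$, and the other has smooth total space. So $\widetilde X=\widetilde X(\gamma)$ is a smooth fourfold with a free $T$-action. The quotient is a smooth threefold, proper over $\PP^1$ with fibres $(C_z\times C_{\gamma z})/\mu_5$. It is projective because the divisor $\{y_1y_1'=0\}$ is relatively ample. These threefolds form a smooth family over the connected open set of admissible matrices.

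The product of $da\wedge db$ with the two relative forms is a volume form on $\widetilde X$ of weight $10-5-5=0$. Contracting it with the vector field of $T$ trivializes $\omega_{X(\gamma)}$.

By Nori's lemma for $\widetilde X\to\Ao$, the group $\pi_1(\widetilde X)$ is a quotient of $\ZZ^4$. The base $\Ao$ has no cohomology in degrees one and two. For every prime $q$, the Leray spectral sequence, proper base change and the K\"unneth formula then give
\[H^1(\widetilde X,\ZZ/q)\cong H^0(\Ao,R^1\pi_*\ZZ/q)^{\oplus2}\cong H^1(\mathcal C,\ZZ/q)^{\oplus2}=0.\]
Hence $\widetilde X$ and $X(\gamma)$ are simply connected. It follows that $h^1(\OO)=0$, and $h^2(\OO)=0$ by Serre duality.
\end{proof}

Let $\widetilde B=\{(z,y'):z\in\Ao,\ y'\in C_{\gamma z}\}$. Form diagram \eqref{diagram} over $\widetilde B$ with the section \eqref{sz}, and divide it by $T$. By Lemma \ref{selfdual} the two zero loci become
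\begin{equation}\label{Xpm}
X_+=X(\gamma),\qquad X_-\cong X(\gamma\iota^{-1}).
\end{equation}
Dualizing the second factor instead relates $X(\gamma)$ to $X(\iota\gamma)$. The four phases in (B) will be
\begin{equation}\label{four}
X(\gamma),\quad X(\gamma\iota^{-1}),\quad X(\iota\gamma),\quad X(\iota\gamma\iota^{-1})\qquad\text{for }\gamma=\begin{pmatrix}1&2\\3&4\end{pmatrix}.
\end{equation}
This matrix is admissible, because it sends $\Delta$ into the real interval $(0,1)$. So are the other three, because $\iota(\Delta)=\Delta$.

\section{Non birationality of the phases}\label{nonbir}

A birational map between Calabi--Yau manifolds is an isomorphism in codimension one. It therefore identifies their Picard groups and the spaces of sections of corresponding line bundles. We apply this to the effective cones.

\begin{thm}\label{Ynonbir}
The $2^k$ manifolds $Y_\eps$ are pairwise non-birational.
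\end{thm}
\begin{proof}
As $n>6k$, the variety $Y_\eps$ is covered by curves contracted by the projection to $\prod G_{\eps_i}$. On these curves $\ell$ is positive and all the $h_i$ vanish. It is also covered by curves along which only $x_i$ varies, and on these only $h_i$ is nonzero. By Proposition \ref{YCY}, the effective cone is therefore spanned by $\ell,h_1,\dots,h_k$.

A birational map $Y_\eps\dashrightarrow Y_{\eps'}$ permutes these classes. It preserves their sum, which is ample, so it is an isomorphism. It preserves $\ell$, whose Iitaka dimension is $m>6$. Hence it covers a linear automorphism of $H$. This is the identity, since $H$ is a generic hypersurface of degree at least three and dimension at least two \cite{MM}.

Take $z\in H$ with coordinates algebraic over the field of definition of $\varphi$. Then $s_1(z),\dots,s_k(z)$ have algebraically independent coefficients. Restricting to the fibres over $z$, we find a permutation $\rho$ such that
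\[Z_{\eps_i}(s_i(z))\cong Z_{\eps'_{\rho(i)}}(s_{\rho(i)}(z))\quad\text{for all }i.\]
By \cite[Theorem 3.6]{KR}, $Z_+(s)\not\cong Z_-(s)$ for general $s$. In particular the general zero loci of $\mathcal Q^\vee(2)$ are not all isomorphic, so two independent generic ones are not isomorphic. Thus $\rho$ is the identity, and the same theorem gives $\eps=\eps'$.
\end{proof}

On $X(\gamma)$, let $\ell$ be the class of a fibre of $f$, and put $E_1=\{y_1=0\}$ and $E_2=\{y_1'=0\}$. By \eqref{boundary}, the preimage of $E_1$ in $\widetilde X(\gamma)$ is the flat family of the curves $C_{\gamma z}$ over $\{(\sigma,b)\neq0\}$, where $z=(-\sigma^5,b)$. So $E_1$ is a prime divisor, and the general fibre of $E_1\to\PP^1$ is $C_{\gamma z}$. Likewise $E_2$ is prime, with general fibre $C_z$.

\begin{lemm}\label{cone}
The classes $E_1,E_2,\ell$ form a basis of $\Pic X(\gamma)\otimes\QQ$ and span the effective cone. Their Iitaka dimensions are $0,0,1$. Moreover $h^{1,1}=h^{2,1}=3$.
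\end{lemm}
\begin{proof}
Let $K=\CC(t)$. The generic fibre $X_K$ of $f$ is a Galois cover of $D_t\times D_{\gamma t}$, whose group $\mu_5$ acts by translations. By the theorem of the square, this group acts trivially on $\Pic X_K\otimes\QQ$. So every class in that space comes from $D_t\times D_{\gamma t}$. The two factors are not isogenous, since their $j$-invariants have different poles. By Lemma \ref{curves}(4), $E_1$ and $E_2$ span $\Pic X_K\otimes\QQ$. All fibres of $f$ are irreducible by Lemma \ref{curves}(2) and (3). Hence $E_1,E_2,\ell$ span $\Pic X(\gamma)\otimes\QQ$.

Next we show that every regular function on $X(\gamma)\setminus(E_1\cup E_2)$ is constant. Equations \eqref{chart} for the two factors define a subscheme $W$ of the affine space with coordinates $a,b,y_2,y_3,y_4,y_2',y_3',y_4'$. For $z=0$, equations \eqref{e5}, \eqref{e3} and \eqref{e1} force $y_3=y_4=y_3'=y_4'=0$. So $W\cap\{z=0\}$ is a plane, and $W$ is a complete intersection of dimension four. A $T$-invariant function on $W\setminus\{z=0\}$ therefore extends to $W$. It is constant, since all eight coordinates have positive weight. In particular $E_1$ and $E_2$ have Iitaka dimension zero.

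Suppose that $\alpha_1E_1+\alpha_2E_2+\delta\ell$ is effective or zero. Intersecting with the images of the curves $C_z\times\{y'\}$ and $\{y\}\times C_{\gamma z}$ gives $\alpha_1,\alpha_2\geq0$. If $\delta<0$, a multiple of $\alpha_1E_1+\alpha_2E_2$ moves, which contradicts the previous paragraph. This determines the effective cone and proves linear independence.

Finally, each fibre of $f$ is a free quotient of a product with an elliptic factor. So the Euler number of $X(\gamma)$ is zero, and $h^{2,1}=h^{1,1}=3$.
\end{proof}

\begin{lemm}\label{local}
The $j$-invariant of the generic fibre of $E_1\to\PP^1$ has set of poles $\gamma^{-1}(\Delta)$. This curve has a point over the completion of $\CC(t)$ at $t_0$ if and only if $t_0\neq0$. For $E_2$, the set of poles is $\Delta$ and the exceptional place is $\gamma^{-1}(0)$.
\end{lemm}
\begin{proof}
By symmetry it is enough to treat $E_1$. The curve $C_{\gamma z}$ is isogenous to $D_{\gamma t}$, which gives the poles. If $t_0\neq0$, take $(\sigma,b)=(1,-1/t)$ together with a local section of $\pi$. A point over $\CC((t))$ would extend to $\CC[[t]]$ by properness, and would then lift to the $T$-torsor $\widetilde X(\gamma)$. We would get $t=-\sigma^5/b$ with $b$ a unit, which is impossible.
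\end{proof}

\begin{thm}\label{Xnonbir}
If $X(\gamma)$ and $X(\gamma')$ are birational, then $\gamma'=\gamma^{\pm1}$ in $PGL_2(\CC)$. In particular the four threefolds \eqref{four} are pairwise non-birational.
\end{thm}
\begin{proof}
By Lemma \ref{cone}, a birational map preserves the ray of $\ell$ and the pair of prime divisors $\{E_1,E_2\}$. So it covers some $\lambda\in PGL_2(\CC)$. After replacing $\gamma'$ by its inverse if necessary, it maps each $E_i$ birationally to the divisor with the same index.

The cross-ratio $t_+/t_-=-t_+^2$ of $\Delta$ is real and different from $-1,2,\frac12$. Hence the identity is the only M\"obius transformation which preserves $\Delta$ and fixes $0$. By Lemma \ref{local}, $\lambda$ has both properties, so $\lambda=1$. The same lemma then shows that $\gamma'\gamma^{-1}$ has both properties, so $\gamma'=\gamma$ in $PGL_2(\CC)$.

Up to signs of entries and a common factor, multiplication by $\iota^{\pm1}$ exchanges the rows or the columns of a matrix, and inversion exchanges its diagonal entries. The four matrices in \eqref{four} and their inverses thus give eight different arrangements of $1,2,3,4$. No two of them are proportional.
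\end{proof}

\section{The \texorpdfstring{$\LL$}{L}-equivalence of the phases}\label{Leq}

The map $M\to B\times G_\pm$ is a $\PP^{r-1}$-bundle over $X_\pm$ and a $\PP^{r-2}$-bundle over the complement. As in \cite[Theorem 4.1]{KR}, this gives
\begin{equation}\label{classM}
[M]=[B][G_\pm][\PP^{r-2}]+[X_\pm]\,\LL^{r-1}.
\end{equation}
In both of our cases $[G_+]=[G_-]$.

\begin{thm}\label{thmL}
We have $([Y_\eps]-[Y_{\eps'}])\LL^2=0$ for all $\eps,\eps'$. If $X$ and $X'$ are two different threefolds in \eqref{four}, then $([X]-[X'])\LL=0$ and $[X]\neq[X']$.
\end{thm}
\begin{proof}
The first claim follows from \eqref{classM} by changing one sign at a time.

For the second it suffices to treat the pair \eqref{Xpm} for every admissible $\gamma$. The group $T$ acts freely on $\widetilde B$ outside two orbits. Let $B^\circ$ be the quotient of the free locus. Since $T$-torsors are Zariski locally trivial, so are the associated bundles over $B^\circ$ with fibres $G_\pm$. Hence \eqref{classM} holds over $B^\circ$, with $r=2$. On each of the two remaining orbits $\gamma t\in\{0,\infty\}$, so $t\notin\Delta$. The corresponding fibres of $X_+$ and $X_-$ are $C_z/\mu_5\cong D_t$ and $C_{\iota z}/\mu_5\cong D_{-1/t}$, which are isomorphic. Thus $([X_+]-[X_-])\LL=0$.

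If $[X]=[X']$, then $X$ and $X'$ are stably birational \cite{LL}. They are not uniruled, so they are birational, by uniqueness of the maximal rationally connected quotient. This contradicts Theorem \ref{Xnonbir}.
\end{proof}

\section{Derived equivalence}\label{derived}

In the Grassmannian case we use a theorem of Rampazzo \cite[Theorem 1.2]{R1}, which makes the mutations of \cite{KR} relative. For the trivial roof bundle it reads as follows: \emph{if $B$ is smooth and projective, $\mathcal L$ is globally generated and $M\in|\mathcal L\boxtimes\OO(1,1)|$ is general, then $D^b(X_+)\simeq D^b(X_-)$.}

In the symplectic case our base is a stack, so we give the argument. It is an equivariant form of the mutations used in \cite{Mor,R1}, which follow the method of \cite{Kuz}. The equivalence for the associated flop is due to Segal \cite{Seg}.

\begin{prop}\label{mutation}
For admissible $\gamma$, the threefolds $X_\pm$ of \eqref{Xpm} are derived equivalent.
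\end{prop}
\begin{proof}
Consider the quotient stacks
\[\mathcal B=[\widetilde B/T],\qquad\mathcal G_\pm=[(\widetilde B\times G_\pm)/T],\qquad\mathcal M=[M/T].\]
Since $r=2$, the stack $\mathcal M$ is the blow-up of $\mathcal G_\pm$ along the smooth centre $X_\pm$. All of these are smooth proper Deligne--Mumford stacks with projective coarse spaces. By adjunction, $\omega_{\mathcal M}$ is $\OO(-1,-1)$ up to a line bundle from $\mathcal B$.

For an equivariant bundle $\mathcal F$ on $F$, we write $\mathcal F$ also for the subcategory $\mathcal F\otimes D^b(\mathcal B)$ of $D^b(\mathcal M)$. Orlov's blow-up formula and the standard exceptional collections on $G_\pm$ descend to the quotient stacks \cite{BS}. They give
\begin{align*}
D^b(\mathcal M)&=\langle D^b(X_+),\ \OO(-1,0),\ \mathcal U,\ \OO,\ \OO(1,0)\rangle\\
&=\langle D^b(X_-),\ \OO(0,-1),\ \OO,\ \OO(0,1),\ \OO(0,2)\rangle.
\end{align*}
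Use the Serre functor to bring the last block of the first line, and the last two blocks of the second line, to the front. Then mutate $D^b(X_\pm)$ to the left through them. We obtain
\begin{align*}
D^b(\mathcal M)&=\langle \mathcal D_+,\ \OO(0,-1),\ \OO(-1,0),\ \mathcal U,\ \OO\rangle\\
&=\langle \mathcal D_-,\ \OO(-1,0),\ \OO(-1,1),\ \OO(0,-1),\ \OO\rangle
\end{align*}
with $\mathcal D_\pm\simeq D^b(X_\pm)$. The tautological sequence
\[0\to\OO(0,-1)\to\mathcal U\to\OO(-1,1)\to0\]
shows that the last four blocks generate the same subcategory in both lines. Hence $\mathcal D_+=\mathcal D_-$.
\end{proof}

\begin{thm}\label{thmD}
The manifolds $Y_\eps$ are all derived equivalent, and so are the four threefolds \eqref{four}.
\end{thm}
\begin{proof}
For the threefolds, apply Proposition \ref{mutation} to each factor.

Suppose that $\eps$ and $\eps'$ differ only in the $i$-th place. Fix $\varphi$ and the $s_j$ with $j\neq i$. By Proposition \ref{YCY}, $s_i$ ranges over all sections of $\OO(\ell)\boxtimes\OO(1,1)$ on $B\times F$. So Rampazzo's theorem applies to some $s_i$ whose coefficients are algebraically independent from the fixed ones. Any two such choices are conjugate under an automorphism of $\CC$ fixing the other data, and conjugation preserves derived equivalence. Hence $D^b(Y_\eps)\simeq D^b(Y_{\eps'})$.
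\end{proof}

\section{Hodge equivalence}\label{hodge}

Derived equivalent smooth projective threefolds with $b_1=0$ are Hodge equivalent \cite[Proposition 2.1]{OR}. The $Y_\eps$ need a different argument, because the cohomology of $B$ contributes to their middle cohomology. In this section we work in the Grassmannian case.

Put $A^e=H^{2e}(F,\ZZ)$, $A=\bigoplus_{e=0}^8A^e$ and $\zeta=h_++h_-$. Let
\[N_\pm=\ker q_{\pm*}=H^*(G_\pm,\ZZ)\oplus\zeta H^*(G_\pm,\ZZ)\subset A,\]
and let $I_\pm\subset N_\pm$ be the part of degree $e\leq3$. The form $\int_F\zeta\alpha\beta$ pairs degree $e$ with degree $7-e$. It is perfect on $N_\pm$, by Poincar\'e duality on $G_\pm$.

\begin{lemm}\label{lattice}
There is a graded subgroup $J=J^4\oplus\dots\oplus J^7$ of $A$ which this form pairs perfectly with both $I_+$ and $I_-$, and such that $\int_Fj^2$ is even for all $j\in J^4$.
\end{lemm}
\begin{proof}
On $G(2,5)$, Schubert calculus gives $c_2=8h^2+\sigma_2$ and $c_3=5h^3$ for the Chern classes of $\mathcal Q^\vee(2)$. It also gives
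\[h^4\sigma_2=3,\qquad h^4\sigma_{11}=2,\qquad\sigma_2^3=1,\qquad\sigma_2\sigma_{11}^2=0.\]
Set $\psi_\pm=\zeta^2-c_1(\mathcal E_\pm)\zeta+c_2(\mathcal E_\pm)$. The projective bundle relation is $\zeta\psi_\pm=5h_\pm^3$, so
\[A/\zeta A\cong H^*(G_\pm,\ZZ)/(5h_\pm^3).\]
This quotient vanishes in degrees $7$ and $8$. In degree $e=5,6$ it has order five, and it is generated by the pullback $f_\pm^e$ of the unique Schubert class of that degree on $G_\pm$.

By hard Lefschetz, multiplication by $\zeta$ is injective on $A^2$. Hence $\psi_++\psi_-=5(h_+^2-h_+h_-+h_-^2)$, and therefore
\[\psi_+\equiv-\psi_-,\qquad h_+\psi_+\equiv h_-\psi_-\pmod5.\]
Integration against $\psi_+$ and $h_+\psi_+$ thus gives homomorphisms $A^6\to\ZZ/5$ and $A^5\to\ZZ/5$ which take values $\pm1$ on both $f^e_+$ and $f^e_-$. Their kernels are $\zeta A^5$ and $\zeta A^4$.

We turn to parity. Let $u=\alpha\sigma_2+\beta\sigma_{11}$ be a class on $G_\pm$. Since $q_{\pm*}(\psi_\pm^2)=c_2$, we have
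\[\int_F(u\psi_\pm)^2=\int_{G_\pm}u^2c_2\equiv\alpha\pmod 2.\]
The kernel of $\zeta$ on $A^4$ consists of the classes $u\psi_+$ with $uh_+^3=0$. It is generated by $(2\sigma_2-3\sigma_{11})\psi_+$, whose square is even. So there is a well-defined homomorphism $A^5\to\ZZ/2$ sending $c$ to $\int_Fj^2$, where $\zeta j=5c$. It takes the value $1$ on $f^5_\pm$, because $5f_\pm^5=\zeta(\sigma_2-\sigma_{11})\psi_\pm$.

We now have homomorphisms $A^5\to\ZZ/10$ and $A^6\to\ZZ/5$ with values $\pm1$ on $f^e_+$ and $f^e_-$. These two classes are distinct members of the Schubert basis of $A^e$. So the homomorphisms lift to maps $\chi_e:A^e\to\ZZ$ which still take values $\pm1$ on both classes. Put $K^e=\ker\chi_e$ for $e=5,6$, and $K^e=A^e$ for $e=7,8$. Then $K^e\subset\zeta A^{e-1}$. Choose $J^{e-1}\subset A^{e-1}$ which $\zeta$ maps isomorphically onto $K^e$. By construction, the elements of $J^4$ have even square.

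For $e=0,1$ we have $I_\pm^e=A^e$. For $e=2,3$ the group $I^e_\pm$ is the annihilator of $f_\pm^{8-e}$, and $A^{8-e}=K^{8-e}\oplus\ZZ f_\pm^{8-e}$. In each case Poincar\'e duality on $F$ pairs $I_\pm^e$ perfectly with $K^{8-e}$, as required.
\end{proof}

\begin{prop}\label{isometry}
In the Grassmannian case of \eqref{diagram}, suppose that $B$ is smooth and projective, and that $X_\pm$ are smooth of the expected dimension $n$. Then $X_+$ and $X_-$ are Hodge equivalent.
\end{prop}
\begin{proof}
All cohomology groups are integral and taken modulo torsion, and we omit Tate twists. The variety $M$ is smooth of dimension $n+4$. Let $\Lambda=H^{n+4}(M)$ and $\ell=c_1(\mathcal L)$. For $\alpha,\beta\in A$, the pushforward of $\alpha\beta|_M$ to $B$ is
\[\langle\alpha,\beta\rangle=\int_F\zeta\alpha\beta+\ell\int_F\alpha\beta.\]
Treating $\ell$ as a variable of degree one, we regard this as a graded $\ZZ[\ell]$-bilinear form on $A[\ell]$. A graded pairing of free $\ZZ[\ell]$-modules is perfect as soon as it is perfect modulo $\ell$.

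For a graded subgroup $P\subset A[\ell]$, let $\overline P\subset\Lambda$ be spanned by the products of classes in $P$ with classes in $H^*(B)$. It is a sub-Hodge structure. Orthogonal submodules give orthogonal subgroups of $\Lambda$. Perfectly paired free submodules give perfectly paired subgroups, by Poincar\'e duality on $B$.

We first recall the decomposition of $\Lambda$ used in \cite{KR2}. The preimage of $X_\pm$ in $M$ is a $\PP^2$-bundle. Its normal bundle restricts to $\Omega^1_{\PP^2}(1)$ on each fibre, and $c_2(\Omega^1_{\PP^2}(1))=1$. So pulling back to this bundle and pushing forward to $M$ embeds $H^n(X_\pm)$ isometrically in $\Lambda$. The image is orthogonal to $\overline N_\pm$. Both lattices are unimodular, and their ranks add up to that of $\Lambda$ by \eqref{classM}. Hence $\Lambda=H^n(X_\pm)\oplus\overline N_\pm$. The group $I_\pm$ is isotropic and pairs perfectly with the part of $N_\pm$ of degree at least four. Consequently
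\begin{equation}\label{reduction}
H^n(X_\pm)\cong\overline I_\pm^{\perp}/\overline I_\pm .
\end{equation}

Let $\{j_\alpha\}$ be a homogeneous basis of the group $J$ of Lemma \ref{lattice}, and let $\{i_\alpha\}$ be the dual basis of $I_+[\ell]$. For degree reasons $\langle j_\alpha,j_\beta\rangle=\ell\int_Fj_\alpha j_\beta$, and this vanishes unless both elements lie in $J^4$. Since $J^4$ is even, we can write $\langle j_\alpha,j_\beta\rangle=\ell(g_{\alpha\beta}+g_{\beta\alpha})$ with an integer matrix $g$ supported on the indices of $J^4$. The homogeneous elements
\[j_\alpha-\ell\sum_\beta g_{\alpha\beta}\,i_\beta\]
then span an isotropic submodule $P$ of $A[\ell]$. It agrees with $J$ modulo $\ell$, so it pairs perfectly with both $I_+[\ell]$ and $I_-[\ell]$.

Thus $\overline I_\pm\oplus\overline P$ is a unimodular sublattice of $\Lambda$ in which both summands are isotropic. The natural maps
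\[\overline I_\pm^{\perp}/\overline I_\pm\ \longleftarrow\ (\overline I_\pm\oplus\overline P)^\perp\ \longrightarrow\ \overline P^{\perp}/\overline P\]
are therefore Hodge isometries. The right-hand term does not depend on the sign, and \eqref{reduction} completes the proof.
\end{proof}

Applying Proposition \ref{isometry} to one factor at a time, and combining Theorem \ref{thmD} with \cite[Proposition 2.1]{OR} for the threefolds, we obtain the following.

\begin{thm}\label{thmH}
The manifolds $Y_\eps$ are all Hodge equivalent, and so are the four threefolds \eqref{four}.
\end{thm}

\section{The GLSM construction}\label{glsm}

We use the definition of \cite[Section 6]{KR}, to which we add the Calabi--Yau condition and a nondegeneracy condition on the phases.

\begin{defn}
A \emph{GLSM} consists of a vector space $\mathbb V$, a connected reductive group $G\subset SL(\mathbb V)$ and a $G$-invariant polynomial $w$ on $\mathbb V$. For a character $\theta$ of $G$, we call $\Crit(w)/\!\!/_\theta G$ a \emph{geometric phase} if the $\theta$-semistable part of the scheme $\Crit(w)$ is smooth and $G$ acts freely on it.
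\end{defn}

We shall use Okonek's lemma \cite[Lemma 6.3]{KR}. A section of a vector bundle $\mathcal E$ on a smooth variety defines a fibrewise linear function on the total space of $\mathcal E^\vee$. If the section is transversal, the critical scheme of this function is the zero locus of the section, placed in the zero section.

\subsection{The model with \texorpdfstring{$2^k$}{2\^{}k} phases}
The model of \cite{KR} is the representation $W=\Hom(\CC^3,V_5)\oplus(\CC^3)^\vee$ of $GL_3$, with action
\[g\cdot(\Psi,\omega)=(\Psi g^{-1},\det(g)^2\omega g^{-1}).\]
Its determinant is trivial. Identify $(\CC^3)^\vee$ with $\wedge^2\CC^3$. The $SL_3$-invariants are generated by the coordinates of $x=(\wedge^2\Psi)(\omega)\in\wedge^2V_5$ and $y=\wedge^3\Psi\in\wedge^3V_5$, of weights $\det g$ and $(\det g)^{-1}$. The action is free on $\{x\neq0\}$ and on $\{y\neq0\}$. The quotients are the total spaces of $\mathcal E_+^\vee$ and $\mathcal E_-^\vee$, on which $s(x,y)$ is the fibrewise linear function defined by $s$ \cite{KR,DHKR}.

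Let $G=\CC^*\times GL_3^k$ act on $\mathbb V=\CC^{m+2}\oplus\CC\oplus W^{\oplus k}$, with coordinates $(z,p,\Psi_i,\omega_i)$. The factor $\CC^*$ has weights $1,-d,0,-1$ on these coordinates. Since $m+2-d-3k=0$, we have $G\subset SL(\mathbb V)$. Put
\[w=p\,\varphi(z)+\sum_{i=1}^ks_i(z)(x_i,y_i),\qquad\theta_\eps(\tau,g_1,\dots,g_k)=\tau\prod_i(\det g_i)^{\eps_i}.\]

\begin{prop}\label{Yphase}
The character $\theta_\eps$ defines a geometric phase isomorphic to $Y_\eps$.
\end{prop}
\begin{proof}
The weights of the generators $z,p,x_i,y_i$ show that the semistable locus is given by $z\neq0$, together with $x_i\neq0$ when $\eps_i=+$ and $y_i\neq0$ when $\eps_i=-$. The action on this locus is free. The quotient is the total space of the dual of $\OO(d)\oplus\bigoplus_i\OO(1)\boxtimes\mathcal E_{\eps_i}$ over $\PP^{m+1}\times\prod_iG_{\eps_i}$. The function $w$ comes from the transversal section $(\varphi,s_1,\dots,s_k)$, so Okonek's lemma applies.
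\end{proof}

\subsection{The model with four threefold phases}
Let $W_0$ be the space of tuples $(u_0,\dots,u_4,p,\nu)$, where $u_i\in\CC^2$, $p\in\CC$ and $\nu$ is a $2\times2$ matrix. An element $(\tau,g,g')$ of $T\times GL_2\times GL_2$ acts by
\begin{align*}
u_0&\mapsto\tau^{-1}(\det g)^{-2}(\det g')^{-1}gu_0, & u_i&\mapsto\tau^{i-3}gu_i\quad(1\le i\le4),\\
p&\mapsto\tau(\det g)^{-1}p, & \nu&\mapsto g'\nu.
\end{align*}
The determinant of this action is $\tau^{-5}$. The invariants of $SL_2\times SL_2$ have the following generators and weights, where $1\le i,j\le4$.
\[
\begin{array}{c|cccc}
 & v_i=\det(u_0,u_i) & x_{ij}=\det(u_i,u_j) & p & e=\det\nu\\ \hline
\tau & i-4 & i+j-6 & 1 & 0\\
\det g & -1 & 1 & -1 & 0\\
\det g' & -1 & 0 & 0 & 1
\end{array}
\]
Define
\[w_z=e\,s_z(v,x)+p\,\Omega(x),\qquad\theta_+=\det g\,\det g',\qquad\theta_-=(\det g)^{-2}(\det g')^{-1}.\]

Now take $\mathbb V=\CC^2\oplus W_0\oplus W_0$ and $G=T\times GL_2^4$. Here $T$ has weight five on $z\in\CC^2$, and each copy of $W_0$ has its own pair of factors $GL_2$. Then $G\subset SL(\mathbb V)$. The invariant superpotential $w$ is the sum of $w_z$ on the first copy and $w_{\gamma z}$ on the second. For $\eps\in\{+,-\}^2$, let $\theta_\eps$ be the product of $\tau$, the character $\theta_{\eps_1}$ of the first pair and the character $\theta_{\eps_2}$ of the second.

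Let $U_\eps\subset\mathbb V$ be the open set defined by the following conditions: $z\neq0$; $e\neq0$ in both copies; $x\neq0$ in each copy with sign $+$; and $v\neq0$ in each copy with sign $-$.

\begin{lemm}\label{semistable}
Every $\theta_\eps$-semistable critical point of $w$ lies in $U_\eps$.
\end{lemm}
\begin{proof}
At a semistable point, some monomial in the generators is nonzero and has weight a positive multiple of $\theta_\eps$. In a copy with sign $+$, the table forces $x\neq0$ and $e\neq0$. In a copy with sign $-$, it forces $v\neq0$ and $(p,e)\neq(0,0)$.

Whenever $v\neq0$, we can use $SL_2$ to arrange $u_0=(1,0)$ and $u_i=(-\beta_i,v_i)$. Then $x=v\wedge\beta$, and
\begin{equation}\label{normalform}
w_z=e\,s_z(v,v\wedge\beta)+p\,\Omega(v\wedge\beta)
\end{equation}
is linear in $\beta$. At a critical point this linear form vanishes. If $e=0$, this gives $p=0$, since $\Omega$ is nondegenerate. So $e\neq0$ for both signs, and we may assume $\nu=1$.

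Suppose that $z=0$. We claim that $p=x_{34}=0$ in each copy. If $v\neq0$, then $Q_1=\dots=Q_4=0$ by \eqref{Qj}, and so $p^2=Q_0=0$. If $v=0$, then $x\neq0$ and hence $u_0=0$. The derivatives in $u_1,\dots,u_4$ then give $p=0$, because $\Omega(x)$ is a nondegenerate quadratic form in these variables. Finally, if $x\neq0$, the derivatives in $u_0$ and $p$ give $[x]\in Z_+(s_0)$, and \eqref{e5} yields $x_{34}=0$.

So all generators of positive $T$-weight vanish. This contradicts semistability.
\end{proof}

\begin{prop}\label{Xphase}
For admissible $\gamma$, the four characters $\theta_\eps$ define geometric phases isomorphic to $X(\gamma)$, $X(\gamma\iota^{-1})$, $X(\iota\gamma)$ and $X(\iota\gamma\iota^{-1})$.
\end{prop}
\begin{proof}
The group $GL_2^2$ acts freely on $\{e\neq0,\ x\neq0\}\subset W_0$. The quotient is a vector bundle of rank three over $G(2,V_4)$, with fibre coordinates $(u_0,p)$. The function $w_z$ is fibrewise linear, and the corresponding section has zero scheme $Z_+(s_z)\cong C_z$.

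The action is also free on $\{e\neq0,\ v\neq0\}$. The quotient is a vector bundle of rank three over $\{[v:p]\in\PP^4:v\neq0\}$, with fibre coordinate $\beta$ modulo $v$. By \eqref{normalform}, $w_z$ is again fibrewise linear. Its section has zero scheme $\{Q_1=\dots=Q_4=0\}\cong C_{\iota z}$.

Hence $U_\eps/GL_2^4$ is a vector bundle of rank six over a smooth tenfold. The function $w$ comes from a section whose zero scheme is $T$-equivariantly isomorphic to $\widetilde X(\gamma_\eps)$, where $\gamma_\eps$ is the corresponding matrix in the statement. This scheme is a smooth fourfold with a free $T$-action, so the section is transversal. By Okonek's lemma, $\Crit(w)\cap U_\eps$ is smooth, and $G$ acts freely on it with quotient $X(\gamma_\eps)$.

In view of Lemma \ref{semistable}, it remains to see that each point of $\Crit(w)\cap U_\eps$ is semistable. In a copy with sign $+$, one of $ex_{12}$ and $ex_{13}$ is nonzero, since the curves $C_z$ avoid $y_1=y_2=0$. In a copy with sign $-$, some $ev_i^2$ is nonzero. The product of the two chosen functions has the weight of $\theta_\eps$ under $GL_2^4$, and it has $T$-weight $-c\leq0$. Its fifth power, multiplied by $a^{c+1}$ or by $b^{c+1}$, is a semi-invariant of weight $\theta_\eps^5$ which does not vanish at the point.
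\end{proof}

\begin{rem}
The matrix $\nu$ and the group acting on it are auxiliary. They destabilize the critical points with $v=x=0$ and $p\neq0$, where $SL_2$ does not act freely. In contrast with the first model, the semistable locus of $\mathbb V$ can contain points with positive-dimensional stabilizer. By Lemma \ref{semistable}, none of them is critical.
\end{rem}

We can now collect the results.

\begin{thm}\label{main}
\begin{enumerate}
\item[(A)] For all $k\geq2$ and $n\geq6k+1$ there is a GLSM with $2^k$ geometric phases which are pairwise non-birational Calabi--Yau $n$-folds. They are derived equivalent, deformation equivalent and Hodge equivalent, and $\LL^2$ annihilates the differences of their classes.
\item[(B)] The four Calabi--Yau threefolds \eqref{four} are geometric phases of one GLSM. They are pairwise non-birational, derived equivalent, deformation equivalent and Hodge equivalent. The differences of their classes are nonzero and are annihilated by $\LL$.
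\end{enumerate}
\end{thm}
\begin{proof}
The phases are identified in Propositions \ref{Yphase} and \ref{Xphase}. They are Calabi--Yau and deformation equivalent by Propositions \ref{YCY} and \ref{XCY}, and non-birational by Theorems \ref{Ynonbir} and \ref{Xnonbir}. The remaining statements are Theorems \ref{thmL}, \ref{thmD} and \ref{thmH}.
\end{proof}

\begin{thebibliography}{DHKR}
\bibitem[ADS]{ADS} N. Addington, W. Donovan, E. Segal, \emph{The Pfaffian--Grassmannian equivalence revisited}, Algebr. Geom. 2 (2015).
\bibitem[BS]{BS} D. Bergh, O. Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. 360 (2020).
\bibitem[BC]{BC} L. Borisov, A. C\u ald\u araru, \emph{The Pfaffian--Grassmannian derived equivalence}, J. Algebraic Geom. 18 (2009).
\bibitem[BCP]{BCP} L. Borisov, A. C\u ald\u araru, A. Perry, \emph{Intersections of two Grassmannians in $\mathbf P^9$}, arXiv:1707.00534.
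\bibitem[DHKR]{DHKR} W. Donovan, W. Hara, M. Kapustka, M. Rampazzo, \emph{Window categories for a simple $9$-fold flop of Grassmannian type}, arXiv:2510.06184.
\bibitem[Fis]{Fis} T. Fisher, \emph{Some examples of 5 and 7 descent for elliptic curves over $\mathbf Q$}, J. Eur. Math. Soc. 3 (2001).
\bibitem[HT]{HT} K. Hori, D. Tong, \emph{Aspects of non-abelian gauge dynamics in two-dimensional $\mathcal N=(2,2)$ theories}, JHEP 05 (2007).
\bibitem[Kan]{Kan} A. Kanemitsu, \emph{Mukai pairs and simple $K$-equivalence}, Math. Z. 302 (2022).
\bibitem[KR]{KR} M. Kapustka, M. Rampazzo, \emph{Torelli problem for Calabi--Yau threefolds with GLSM description}, arXiv:1711.10231.
\bibitem[KR2]{KR2} M. Kapustka, M. Rampazzo, \emph{Mukai duality via roofs of projective bundles}, Bull. Lond. Math. Soc. 54 (2022).
\bibitem[KSS]{KSS} J. Knapp, E. Scheidegger, T. Schimannek, \emph{On genus one fibered Calabi--Yau threefolds with 5-sections}, arXiv:2107.05647.
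\bibitem[Kuz]{Kuz} A. Kuznetsov, \emph{Derived equivalence of Ito--Miura--Okawa--Ueda Calabi--Yau 3-folds}, J. Math. Soc. Japan 70 (2018).
\bibitem[LL]{LL} M. Larsen, V. Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. 3 (2003).
\bibitem[LS]{LS} H.-Y. Lin, E. Shinder, \emph{Motivic invariants of birational maps}, arXiv:2207.07389.
\bibitem[Man]{Man} L. Manivel, \emph{Double spinor Calabi--Yau varieties}, \'Epijournal G\'eom. Alg\'ebrique 3 (2019).
\bibitem[MM]{MM} H. Matsumura, P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. 3 (1964).
\bibitem[Mor]{Mor} H. Morimura, \emph{Derived equivalences for the flops of type $C_2$ and $A_4^G$ via mutation of semiorthogonal decomposition}, Algebr. Represent. Theory 25 (2022).
\bibitem[Nor]{Nor} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).
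\bibitem[OR]{OR} J. C. Ottem, J. V. Rennemo, \emph{A counterexample to the birational Torelli problem for Calabi--Yau threefolds}, arXiv:1706.09952.
\bibitem[R1]{R1} M. Rampazzo, \emph{Calabi--Yau fibrations, simple $K$-equivalence and mutations}, arXiv:2006.06330.
\bibitem[R2]{R2} M. Rampazzo, \emph{New counterexamples to the birational Torelli theorem for Calabi--Yau manifolds}, arXiv:2211.03702.
\bibitem[Sch]{Sch} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988).
\bibitem[Seg]{Seg} E. Segal, \emph{A new 5-fold flop and derived equivalence}, Bull. Lond. Math. Soc. 48 (2016).
\bibitem[SZ]{SZ} E. Shinder, Z. Zhang, \emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces}, arXiv:1907.01335.
\bibitem[Som]{Som} A. J. Sommese, \emph{Submanifolds of abelian varieties}, Math. Ann. 233 (1978).
\end{thebibliography}

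\end{document}
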